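\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[A short proof of algebraic Poincar\'e duality]{A short proof of algebraic Poincar\'e duality for topological Frobenius algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with all signs, of the theorem of Cieliebak and Oancea that a biunital coFrobenius bialgebra on a graded Tate vector space is isomorphic to its dual. We first show that the pairing intertwines the operations, assuming no axiom on the dual. The pairing then carries the axioms over to the dual.
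\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

In this paper we give a short proof of the algebraic Poincar\'e duality theorem of Cieliebak and Oancea~\cite[Theorem~5.9]{CO}. The theorem concerns \emph{biunital coFrobenius bialgebras} (Definition~\ref{defi:coFrob}). These are symmetric Frobenius algebras whose underlying space $A$ is a graded Tate vector space, and whose product and coproduct have arbitrary degrees. The motivating example is Rabinowitz Floer homology~\cite{CHO}. The theorem makes three assertions.
\begin{enumerate}
\item The pairing and the copairing induce mutually inverse topological isomorphisms $P:A\to A^\vee$ and $C:A^\vee\to A$.
\item The dual operations, composed with the twist and multiplied by explicit signs, make $A^\vee$ a biunital coFrobenius bialgebra.
\item The maps $P$ and $C$ intertwine the two structures.
\end{enumerate}
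We prove all three (Theorem~\ref{thm:PD}) over any field, in any degrees, and without finiteness or commutativity assumptions.

In~\cite{CO}, assertion~(2) is reached through three constructions, each of which must preserve the axioms: dualizing, passing to the opposite structure, and changing signs~\cite[Lemma~4.9 and Proposition~5.8]{CO}. The second one calls for a series of calculations with permutations of three factors. Assertion~(3) is a further computation, which is not written out there. Two observations shorten this route.

The first observation is that the twist disappears when tensors are paired in nested order, $\la f\otimes g,a\otimes b\ra=g(a)f(b)$. The four operations on $A^\vee$ are then transposes up to sign. Assertion~(3) says that the product is adjoint to the coproduct, and the unit to the counit, and this can be read off the axioms (Lemma~\ref{lem:intertwine}).

The second observation is that (3) implies~(2). The map $P$ intertwines any composite of operations up to a sign, which we call its \emph{weight}. Weights are multiplicative, and the terms of each axiom have equal weights (Lemma~\ref{lem:transport}). Thus none of the three constructions is needed, and no axiom is ever dualized. The twist enters the calculations only through the symmetry axiom.

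The ungraded finite dimensional theory is classical, see Abrams~\cite{Abrams} and Kock~\cite{Kock}. It was extended to monoidal categories by Street~\cite{Street} and Fuchs--Stigner~\cite{FS}, among others, and to categories with two tensor products by Egger~\cite{Egger}. The zigzag argument for~(1), the nested pairing, and the view of the coproduct as the adjoint of the product all come from that theory, where the operations have degree zero. Closest to our treatment of signs is the work of Clivio~\cite{Clivio}. He also uses order-reversing duals, computes the signs produced by suspending operations, and proves that graded Frobenius algebras are stable under suspension. Invariance under shifts is also stated in~\cite[Lemma~4.9]{CO}. Our weights are these suspension signs, applied to the map $P$. What we add is the use of this single sign rule in place of the three constructions, together with a complete derivation of~(3).

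We recall the topological setting in~\S\ref{sec:Tate} and the algebraic definitions in~\S\ref{sec:coFrob}. The whole proof is in~\S\ref{sec:PD}. Its only outside input consists of the facts (T1)--(T3) below, which are already needed to state the theorem.

\section{Graded Tate vector spaces}\label{sec:Tate}

\subsection*{Duals and tensor products}
Let $\bk$ be a field, given the discrete topology. We consider Hausdorff topological $\bk$-vector spaces in which the open subspaces form a neighborhood basis of $0$. Such a space is \emph{linearly compact} if it is complete and its open subspaces have finite codimension. It is \emph{Tate} if it has an open linearly compact subspace. A \emph{graded Tate vector space} is a sum $A=\bigoplus_{i\in\Z}A_i$ of Tate spaces. The degree $i$ part of its dual $A^\vee$ is the space of continuous functionals on $A_{-i}$. The annihilators $L^\perp$ of linearly compact subspaces $L$ form a neighborhood basis of $0$ there.

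Following Beilinson~\cite{Beilinson}, one uses two linear topologies on a tensor product $X\otimes Y$. The $*$ topology is the finest one making $X\times Y\to X\otimes Y$ continuous. The $!$ topology is generated by the subspaces $U\otimes Y+X\otimes V$ with $U,V$ open. Denoting completions by hats, one sets in the graded case
$$
(X\otimes^*Y)_n=\bigoplus_{i+j=n}X_i\,\hat\otimes^*\,Y_j,\qquad
(X\otimes^!Y)_n=\prod_{i+j=n}X_i\,\hat\otimes^!\,Y_j .
$$
The following facts hold for graded Tate vector spaces, see~\cite[II.28--29]{Lefschetz} and~\cite[\S\S3--5]{CO-Tate}. The graded forms are the ones recalled in~\cite[\S2]{CO}.
\begin{itemize}
\item[(T1)] The dual $A^\vee$ is graded Tate, and evaluation is a continuous map $\ev:A^\vee\otimes^*A\to\bk$.
\item[(T2)] The identity of the algebraic tensor product induces associativity isomorphisms for $\otimes^*$ and for $\otimes^!$, as well as continuous maps
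\begin{align*}
X\otimes^*(Y\otimes^!Z)&\to(X\otimes^*Y)\otimes^!Z,\\
(X\otimes^!Y)\otimes^*Z&\to X\otimes^!(Y\otimes^*Z).
\end{align*}
\item[(T3)] The formula $\iota(f\otimes g)(a\otimes b)=(-1)^{|g||a|}f(a)g(b)$ defines topological isomorphisms
$$
A^\vee\otimes^*A^\vee\simeq(A\otimes^!A)^\vee,\qquad
A^\vee\otimes^!A^\vee\simeq(A\otimes^*A)^\vee .
$$
\end{itemize}

\subsection*{Conventions}
Elements and linear maps are homogeneous, and continuity is meant in each degree. We write $1$ for identity maps and regard elements as maps from $\bk$. The twist, the tensor product of maps, and the dual of a map are given by
\begin{gather*}
\tau(a\otimes b)=(-1)^{|a||b|}b\otimes a,\qquad
(F\otimes G)(a\otimes b)=(-1)^{|G||a|}Fa\otimes Gb,\\
(G^\vee\xi)(z)=(-1)^{|G||\xi|}\xi(Gz).
\end{gather*}
This yields the Koszul rule
\begin{equation}\label{eq:Koszul}
(F_1\otimes G_1)(F_2\otimes G_2)=(-1)^{|G_1||F_2|}F_1F_2\otimes G_1G_2 .
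\end{equation}
Decomposable tensors span a dense subspace of each completed product. Hence~\eqref{eq:Koszul} holds on the completions, and the maps in (T2) commute with tensor products of continuous maps. We leave these maps and $\iota$ out of the notation. The symbol $A^{\otimes n}$ stands for whichever completion the context requires, with $A^{\otimes0}=\bk$.

\section{CoFrobenius bialgebras and their duals}\label{sec:coFrob}

Throughout, $m$ is the degree of the product and $\ell$ is the degree of the coproduct. We abbreviate
$$
w=(-1)^{m+\ell},\qquad u=w^m=(-1)^{m\ell+m},\qquad v=w^\ell=(-1)^{m\ell+\ell}.
$$
Note that \emph{the product of any two of $u,v,w$ is the third}.

\begin{definition}[{\cite[Definition~4.5]{CO}}]\label{defi:coFrob}
Let $A$ be a graded Tate vector space with continuous maps
$$
\mu:A\otimes^*A\to A,\quad \lambda:A\to A\otimes^!A,\quad \eta:\bk\to A,\quad \eps:A\to\bk
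$$
of degrees $m$, $\ell$, $-m$, $-\ell$. The \emph{copairing} is $c=u\,\lambda\eta$ and the \emph{pairing} is $p=(-1)^\ell\eps\mu$. These data form a \emph{biunital coFrobenius bialgebra} if the following axioms hold.
\begin{itemize}
\item {\sc (unit)} \ $(-1)^m\mu(\eta\otimes1)=1=\mu(1\otimes\eta)$.
\item {\sc (counit)} \ $(\eps\otimes1)\lambda=1=(-1)^\ell(1\otimes\eps)\lambda$.
\item {\sc (associativity)} \ $\mu(\mu\otimes1)=(-1)^m\mu(1\otimes\mu)$.
\item {\sc (coassociativity)} \ $(\lambda\otimes1)\lambda=(-1)^\ell(1\otimes\lambda)\lambda$.
\item {\sc (unital coFrobenius)}
$$\lambda=(1\otimes\mu)(c\otimes1)=(-1)^m(\mu\otimes1)(1\otimes c).$$
\item {\sc (counital coFrobenius)}
$$\mu=v\,(p\otimes1)(1\otimes\lambda)=(-1)^{m\ell}(1\otimes p)(\lambda\otimes1).$$
\item {\sc (symmetry)} \ $\tau c=(-1)^\ell c$ \ and \ $p\tau=(-1)^mp$.
\end{itemize}
\end{definition}

The maps $P:A\to A^\vee$ and $C:A^\vee\to A$, denoted $\vec p$ and $\vec c$ in~\cite{CO}, are defined by
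$$
\ev(P\otimes1)=p,\qquad C=(\ev\otimes1)(1\otimes c).
$$
Each of $p,c,P,C$ has the parity of $m+\ell$. Moving one of them past a map $F$ in~\eqref{eq:Koszul} therefore produces the sign $w^{|F|}$.

The \emph{dual operations} on $A^\vee$ are
\begin{equation}\label{eq:dual}
\mu'=(-1)^\ell\lambda^\vee\tau,\quad
\lambda'=v\,\tau\mu^\vee,\quad
\eta'=\eps^\vee,\quad
\eps'=(-1)^\ell u\,\eta^\vee .
\end{equation}
The product $\mu'$ has degree $m'=\ell$, and the coproduct $\lambda'$ has degree $\ell'=m$.

\begin{definition}\label{defi:iso}
An \emph{isomorphism} of biunital coFrobenius bialgebras is a topological isomorphism $\varphi:A\to B$, of any degree, such that
\begin{align*}
\varphi\mu_A&=(-1)^{|\varphi||\mu_A|}\mu_B\varphi^{\otimes2},&
\varphi\eta_A&=(-1)^{|\varphi|}\eta_B,\\
\varphi^{\otimes2}\lambda_A&=(-1)^{|\varphi||\lambda_A|}\lambda_B\varphi,&
\eps_A&=\eps_B\varphi .
\end{align*}
\end{definition}

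These are the sign conventions of~\cite[Definition~5.5 and Lemma~5.7]{CO} for intertwining products and coproducts and for preserving units and counits.

\section{Algebraic Poincar\'e duality}\label{sec:PD}

Let $(A,\mu,\lambda,\eta,\eps)$ be a biunital coFrobenius bialgebra.

\begin{lemma}\label{lem:inverse}
The maps $P$ and $C$ are continuous and mutually inverse.
\end{lemma}

\begin{proof}
The map $C$ is a composite of continuous maps. For $P$, let $L\subset A_j$ be linearly compact. Choose open subspaces $U\subset A_i$ and $V\subset A_j$ with $p(U\otimes V)=0$. Since $L\cap V$ has finite codimension in $L$, we can shrink $U$ so that $p(U\otimes L)=0$, i.e., $P(U)\subset L^\perp$. So $P$ is continuous.

Apply $1\otimes\eps$ to the first {\sc (unital coFrobenius)} relation and $\eps\otimes1$ to the second. By {\sc (counit)} this gives
$$
(1\otimes p)(c\otimes1)=1,\qquad (p\otimes1)(1\otimes c)=w .
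$$
It follows that
\begin{gather*}
CP=w\,(\ev\otimes1)(P\otimes1\otimes1)(1\otimes c)=w\,(p\otimes1)(1\otimes c)=1,\\
\ev(PC\otimes1)=p(C\otimes1)=\ev\bigl(1\otimes(1\otimes p)(c\otimes1)\bigr)=\ev ,
\end{gather*}
and the second line says that $PC=1$.
\end{proof}

\begin{lemma}\label{lem:intertwine}
The map $P$ satisfies
$$
P\mu=u\,\mu'P^{\otimes2},\qquad P^{\otimes2}\lambda=v\,\lambda'P,\qquad
P\eta=w\,\eta',\qquad \eps=\eps'P .
$$
\end{lemma}

\begin{proof}
We pair $(A^\vee)^{\otimes n}$ with $A^{\otimes n}$ by multiplication for $n=0$, by evaluation for $n=1$, and by $\iota\tau$ for $n=2$. The last pairing has no sign:
$$
\la f\otimes g,a\otimes b\ra=g(a)f(b).
$$
By (T3), elements of $(A^\vee)^{\otimes n}$ are determined by their pairings with decomposable tensors. Define transposes by
$$
\la G^\dagger\xi,z\ra=(-1)^{|G||\xi|}\la\xi,Gz\ra .
$$
Then $\lambda^\dagger=\lambda^\vee\tau$, $\mu^\dagger=\tau\mu^\vee$, $\eps^\dagger=\eps^\vee$ and $\eta^\dagger=\eta^\vee$ are the four maps appearing in~\eqref{eq:dual}.

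With $p_0=1$, $p_1=p$ and $p_2=p(1\otimes p\otimes1)$ we have
$$
\la P^{\otimes n}y,z\ra=p_n(y\otimes z).
$$
This is immediate for decomposable $y$ and $z$. By continuity it persists when one of the two is an arbitrary element of $A\otimes^!A$, such as a value of $\lambda$. Let now $F:A^{\otimes i}\to A^{\otimes j}$ and $G:A^{\otimes j}\to A^{\otimes i}$ be among $\mu,\lambda,\eta,\eps$. For decomposable $y,z$ we obtain
\begin{align*}
\la P^{\otimes j}Fy,z\ra&=p_j(F\otimes1)(y\otimes z),\\
\la G^\dagger P^{\otimes i}y,z\ra&=w^{i|G|}\,p_i(1\otimes G)(y\otimes z).
\end{align*}
So for any sign $s$,
\begin{equation}\label{eq:adjoint}
p_j(F\otimes1)=s\,p_i(1\otimes G)\quad\Longrightarrow\quad
P^{\otimes j}F=s\,w^{i|G|}\,G^\dagger P^{\otimes i}.
\end{equation}

Put $t=p(1\otimes\mu)$. By {\sc (associativity)} we have $p(\mu\otimes1)=(-1)^mt$. Substituting the first {\sc (counital coFrobenius)} relation into $p(1\otimes\mu)$ and the second into $p(\mu\otimes1)$ gives
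$$
p_2(1\otimes1\otimes\lambda)=v\,t,\qquad p_2(\lambda\otimes1\otimes1)=u\,t .
$$
These identities and {\sc (unit)} supply four instances of~\eqref{eq:adjoint}:
\begin{align*}
p(\mu\otimes1)&=(-1)^mv\,p_2(1\otimes1\otimes\lambda)
 &&\Longrightarrow& P\mu&=(-1)^mv\,\lambda^\dagger P^{\otimes2},\\
p_2(\lambda\otimes1\otimes1)&=u\,p(1\otimes\mu)
 &&\Longrightarrow& P^{\otimes2}\lambda&=\mu^\dagger P,\\
p(\eta\otimes1)&=w\,\eps
 &&\Longrightarrow& P\eta&=w\,\eps^\dagger,\\
\eps&=(-1)^\ell p(1\otimes\eta)
 &&\Longrightarrow& \eps&=(-1)^\ell u\,\eta^\dagger P .
\end{align*}
In view of~\eqref{eq:dual} and $(-1)^mv=(-1)^\ell u$, the right hand column is the statement of the lemma.
\end{proof}

\begin{lemma}\label{lem:transport}
$(A^\vee,\mu',\lambda',\eta',\eps')$ is a biunital coFrobenius bialgebra.
\end{lemma}

\begin{proof}
Let $F:A^{\otimes i}\to A^{\otimes j}$ be an expression in the operations of $A$ and their degrees. Write $F'$ for the same expression in the dual operations and their degrees. We say that $F$ has \emph{weight} $s=\pm1$ if
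$$
P^{\otimes j}F=s\,F'P^{\otimes i}.
$$
Since $P^{\otimes i}$ is invertible by Lemma~\ref{lem:inverse}, an equality $F=G$ between expressions of the same weight implies $F'=G'$. It therefore suffices to see that the terms of each axiom have equal weights.

Weights multiply under composition. If $F$ has weight $s$, then~\eqref{eq:Koszul} shows that
\begin{equation}\label{eq:rule}
F\otimes1\ \text{ has weight }\ s\,w^{|F|},\qquad
1\otimes F\ \text{ has weight }\ s\,w^{|F'|}.
\end{equation}
Indeed, in the first case the additional factor $P$ moves past $F$, and in the second case it moves past $F'$. The twist has weight $w$, because $\tau P^{\otimes2}=w\,P^{\otimes2}\tau$. Priming exchanges $m$ and $\ell$, so the scalars $(-1)^m$, $(-1)^\ell$, $u$, $v$ have weight $w$, while $(-1)^{m\ell}$ has weight~$1$.

Lemma~\ref{lem:intertwine} gives the weights of $\mu,\lambda,\eta,\eps$. Hence $c=u\lambda\eta$ has weight $w\cdot v\cdot w=v$, and $p=(-1)^\ell\eps\mu$ has weight $w\cdot1\cdot u=v$. Rule~\eqref{eq:rule} fills in the rest of the table of weights:
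$$
\begin{array}{c|cccccc}
 & \mu&\lambda&\eta&\eps&c&p\\ \hline
F & u&v&w&1&v&v\\
F\otimes1 & 1&1&v&v&u&u\\
1\otimes F & w&w&u&u&u&u
\end{array}
$$
Replacing each factor in Definition~\ref{defi:coFrob} by its weight, in the order written, turns the axioms into
$$
\begin{array}{ll}
\textsc{(unit)} & w\cdot u\cdot v=1=u\cdot u,\\
\textsc{(counit)} & v\cdot v=1=w\cdot u\cdot v,\\
\textsc{(associativity)} & u\cdot1=w\cdot u\cdot w,\\
\textsc{(coassociativity)} & 1\cdot v=w\cdot w\cdot v,\\
\textsc{(unital coFrobenius)} & v=w\cdot u=w\cdot1\cdot u,\\
\textsc{(counital coFrobenius)}\quad & u=w\cdot u\cdot w=1\cdot u\cdot1,\\
\textsc{(symmetry)} & w\cdot v=w\cdot v\ \text{ and }\ v\cdot w=w\cdot v .
\end{array}
$$
All of these hold because $w=uv$.
\end{proof}

\begin{theorem}[Algebraic Poincar\'e duality, Cieliebak--Oancea]\label{thm:PD}
For every biunital coFrobenius bialgebra $(A,\mu,\lambda,\eta,\eps)$, the tuple
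$$
\bigl(A^\vee,\ (-1)^{|\lambda|}\lambda^\vee\tau,\ (-1)^{|\mu||\lambda|+|\lambda|}\tau\mu^\vee,\ \eps^\vee,\ (-1)^{|\mu||\lambda|+|\lambda|+|\mu|}\eta^\vee\bigr)
$$
is again a biunital coFrobenius bialgebra. The maps $P:A\to A^\vee$ and $C:A^\vee\to A$ are mutually inverse isomorphisms of biunital coFrobenius bialgebras.
\end{theorem}

\begin{proof}
The tuple consists of the operations~\eqref{eq:dual}, so the first claim is Lemma~\ref{lem:transport}. Lemmas~\ref{lem:inverse} and~\ref{lem:intertwine} say that $P$ is an isomorphism in the sense of Definition~\ref{defi:iso}, with inverse $C$. Since $(P^{\otimes2})^{-1}=w\,C^{\otimes2}$, the identities of Lemma~\ref{lem:intertwine} can be rewritten as
$$
C\mu'=v\,\mu C^{\otimes2},\qquad C^{\otimes2}\lambda'=u\,\lambda C,\qquad
C\eta'=w\,\eta,\qquad \eps'=\eps C .
$$
These are the conditions of Definition~\ref{defi:iso} for $C$, because $v=w^{|\mu'|}$ and $u=w^{|\lambda'|}$.
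\end{proof}

\begin{remark}[on the role of symmetry]
Lemmas~\ref{lem:inverse} and~\ref{lem:intertwine} make no use of {\sc (symmetry)}, and the proof of Lemma~\ref{lem:transport} transfers the axioms one at a time. Theorem~\ref{thm:PD} therefore remains true if {\sc (symmetry)} is deleted from Definition~\ref{defi:coFrob}.
\end{remark}

\end{document}
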